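# Online Cube Covering: The Optimal Volume Bound in Dimension Four and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online problem of covering the $d$-dimensional unit cube by axis-parallel cubes. Each cube must be placed before the next one is revealed, and it stays where it is put. For every $d\ge4$, we give an algorithm that succeeds on every sequence of total volume at least $2^d-1$. This improves the previous bound $2^d+\frac53+\frac53\,2^{-d}$ and is worst-case optimal: no smaller volume suffices, even offline.

The same technique shows that a total volume of $(1+o(1))(3/2)^d$ suffices if all sides are shorter than $2/3$, which is asymptotically optimal.

## 1 Introduction

Covering a region by a given supply of objects is a basic geometric task, and the natural counterpart of packing. Since good coverings are hard to find, it is useful to have a simple sufficient condition, such as a lower bound on the total volume of the supply. The *critical covering volume* is the infimum of all $V$ for which every sequence of axis-parallel cubes of total volume at least $V$ can be translated to cover $[0,1]^d$. The cubes may overlap and protrude.

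Offline, this value is known. A cube of side less than $1$ contains at most one vertex of $[0,1]^d$, so $2^d-1$ such cubes never suffice, although their total volume can be arbitrarily close to $2^d-1$. The matching upper bound $2^d-1$ is due to Moon and Moser [15] for $d=2$, and to Groemer [6] and Bezdek and Bezdek [1] in general.

In the *online* setting, the cubes arrive one by one and are placed irrevocably. Kuperberg [12] showed that a total volume of $4^d$ suffices. Januszewski and Lassak [9] reduced this to $3\cdot2^d-4$, Januszewski, Lassak, Rote and Woeginger [11] to $2^d+3$, and Lassak [14] to $2^d+\frac53+\frac53\,2^{-d}$. For $d=2$, Januszewski [8] obtained $4$. See [13] for a survey of the early work. To our knowledge, it has remained open in every dimension $d\ge2$ whether the offline value $2^d-1$ can be attained online.

For packing, more is known. Januszewski and Lassak [10] proved that the online and offline thresholds for packing cubes into a cube coincide for $d\ge5$. In the plane, Brubach [2], improving on Fekete and Hoffmann [4], guarantees area $2/5$ online, compared to $1/2$ offline. Fekete, von Höveling and Scheffer [5] pack circles into a square online. They sort the circles into size classes and pack each class into suitable *lanes*. Lanes of different classes may overlap and run in opposite directions, and the analysis distinguishes the places where the process can fail. We carry this idea over to covering.

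### 1.1 Our Results

We give two online covering algorithms. The first is for cubes of bounded size. Throughout, let
$$q:=2^d,\qquad \kappa:=1+\frac1q+\frac{q}{(q-1)^2}.$$

**Theorem 1.** *Let $d\ge2$. Every online sequence of cubes with sides less than $2/3$ and total volume at least $\kappa\big((3/2)^d+(4/3)^d\big)+1$ can be used to cover the unit cube. This is optimal up to a factor $1+o(1)$ as $d\to\infty$.*

Combining the same subroutine with a separate treatment of large cubes gives our main result.

**Theorem 2.** *Let $d\ge4$. Every online sequence of cubes with total volume at least $2^d-1$ can be used to cover the unit cube. This is worst-case optimal.*

Thus the online and offline critical covering volumes agree for all $d\ge4$. Both theorems apply to finite and infinite sequences, and the covering is completed after finitely many steps. We do not settle $d=2$ and $d=3$.

The algorithms of [11, 14] round each side down to a power of two. This can lose a factor $2^d$ in volume, which already exceeds the target. We use two interleaved dyadic grids, as Epstein and van Stee [3] do with several grids for packing. Our rule within a lane is a variant of the *method of the $n$-th segment* of [11]; we analyze it from scratch. What makes the bound exact is the choice of the lanes and their order. The small cubes arrive at each point so early that they never spend more volume than the large cubes, coming from the opposite side, leave unspent.

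Section 2 describes the lane strategies and the algorithm of Theorem 1. Section 3 describes the algorithm of Theorem 2, and Section 4 contains the proofs.

## 2 Covering a Lane

### 2.1 Preliminaries for the Algorithms

All cubes are closed and axis-parallel. A cube of side at least $1$ covers $[0,1]^d$ alone, so we assume that all sides are less than $1$. We classify the input as in Table 1.

| Class | Side $s$ | Side of the cell to be covered | Volume less than |
|---|---|---|---|
| large | $2/3\le s<1$ | – | $1$ |
| medium | $1/2\le s<2/3$ | $1/2$ | $(2/3)^d$ |
| small, type 3, level $j\ge0$ | $2^{-j}/3\le s<2^{-j}/2$ | $2^{-j}/3$ | $2^{-d}q^{-j}$ |
| small, type 4, level $j\ge0$ | $2^{-j}/4\le s<2^{-j}/3$ | $2^{-j}/4$ | $3^{-d}q^{-j}$ |

**Table 1.** The classes. Every side length in $(0,1)$ belongs to exactly one of them.

A *lane* of *length* $N$ is an ordered list of $N$ congruent cubes, its *cells of level $0$*. They need not lie in a row. Halving all sides splits a cell of level $j$ into $q$ cells of level $j+1$, which we list in some fixed order. We thereby identify the lane with the interval $[0,N)$, and its cells of level $j$ with the intervals $[aq^{-j},(a+1)q^{-j})$ for integers $0\le a<Nq^j$.

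An input cube that is handed to a lane *at level $j$* is at least as large as a cell of level $j$, and its *weight* is $q^{-j}$. *Assigning* it to a cell of level $j$ means placing it so that it contains this cell.

The *marked set* of a lane consists of $[N,\infty)$ and all cells assigned in this lane so far. The lane is *finished* when $[0,N)$ is marked; all of its cells are then covered in space. For an unfinished lane, the *pointer* $b$ is the smallest unmarked point of $[0,N)$. It never decreases. We continue the cells of each level beyond $N$.

### 2.2 Look-Ahead Lane Covering (LLC) – The Standard Version

Suppose a cube is handed to an unfinished lane at level $j$. Let $E_0$ be the cell of level $j$ that contains $b$, and let $E_1,\dots,E_q$ be the next $q$ cells of this level. *Look-Ahead Lane Covering (LLC)* proceeds as follows.

- **Step (1):** If one of $E_1,\dots,E_q$ is disjoint from the marked set, assign the cube to the first such cell. We call this an *advance*.
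- **Step (2):** Otherwise, assign the cube to $E_0$. We call this a *repair*.

The algorithm of Theorem 1 applies LLC to two lanes, each of which fills the whole unit cube.

- The first lane consists of the $3^d$ grid cubes of side $1/3$. It receives the small cubes of type 3 at their levels.
- The second lane consists of the $2^d$ grid cubes of side $1/2$. It receives the medium cubes at level $0$, and the small cubes of type 4 and level $j$ at level $j+1$.

### 2.3 Extension of LLC – Growing a Corner

LLC may leave the beginning of a lane uncovered for a long time. This is not affordable near the origin, so each type $\tau\in\{3,4\}$ starts with its own run of *Corner Lane Covering (CLC)*.

For $j\ge0$, let $K_j:=[0,2^{-j}/\tau]^d$. For $j\ge1$, the *shell* $H_j$ is the lane of length $q-1$ that consists of the half-size subcubes of $K_{j-1}$ other than $K_j$. CLC maintains a *state* $j$ for which $K_j$ is covered.

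The first cube of type $\tau$, say of level $i$, is placed on $K_i$, and the state is set to $i$. In state $j\ge1$, a cube of type $\tau$ and level $i$ is treated as follows.

- If $i<j$, it is placed on $K_i$, and the state becomes $i$.
- If $i\ge j$, it is handed to $H_j$ at level $i-j$ and placed by LLC. If this finishes $H_j$, the state becomes $j-1$.

CLC ends on reaching state $0$. At that moment, $[0,1/\tau]^d$ is covered.

## 3 Covering the Unit Cube

For $0\le k<q$, write $k=\sum_{i=1}^d k_i2^{i-1}$ in binary, and let $v_k:=(k_1,\dots,k_d)$ be the corresponding vertex of the unit cube. We use two subdivisions of the unit cube.

- The box $R_k$ has $i$-th factor $[0,\frac13]$ if $k_i=0$, and $[\frac13,1]$ if $k_i=1$. It is a lane of $N_k:=2^{k_1+\dots+k_d}$ cells of side $1/3$.
- The orthant $O_k$ has $i$-th factor $[0,\frac12]$ if $k_i=0$, and $[\frac12,1]$ if $k_i=1$. It is a lane of $q$ cells of side $1/4$.

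In addition, the *edge lane* $F:=[\frac14,1]\times[0,\frac14]^{d-1}$ consists of three cells of side $1/4$.

Placing a cube of side $s$ *at* $v_k$ means placing it on $\{x\in[0,1]^d:\|x-v_k\|_\infty\le s\}$. A large cube at $v_k$ contains $R_k$, and a medium cube at $v_k$ contains $O_k$.

The algorithm of Theorem 2 consists of four procedures that ignore one another.

1. **Large cubes** are placed at $v_{q-1},v_{q-2},\dots,v_0$, in this order.
2. **Medium cubes** are placed at $v_0,v_1,\dots,v_{q-1}$, in this order.
3. **Small cubes of type 3** are first used by CLC, which covers $R_0$. Then LLC is applied to $R_1,R_2,\dots,R_{q-1}$, in this order.
4. **Small cubes of type 4** are first used by CLC. Then LLC is applied to $F,O_0,O_1,\dots,O_{q-1}$, in this order.

In Procedures 3 and 4, a lane is started only after its predecessor is finished, and the cubes are handed to it at their levels from Table 1. A procedure that reaches the end of its list has covered the unit cube.

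## 4 Analysis of the Algorithms

We first bound the weight consumed by LLC and by CLC. We then deduce Theorems 1 and 2.

### 4.1 Analysis of LLC

A repair happens only in front of a long marked stretch.

**Lemma 1.** *At the time of a repair, the cells $E_2,\dots,E_q$ are completely marked.*

*Proof.* Let $j$ be the level of the repair, and let $2\le i\le q$. The cell $E_i$ meets the marked set, so it lies in $[N,\infty)$ or meets a previously assigned cell $E'$. If $E'$ has level at most $j$, then $E_i\subseteq E'$, and we are done.

Suppose $E'$ has level $j'>j$, and let $b'\le b$ be the pointer at the time when $E'$ was assigned. The cell of level $j'$ containing $b'$ ends no later than $E_0$. The cell $E'$ ends at most $q\cdot q^{-j'}\le q^{-j}$ further to the right. Hence $E'$ ends no later than $E_1$, and it cannot meet $E_i$. ∎

**Lemma 2.** *As long as a lane of length $N$ is unfinished, the total weight handed to it is at most $\kappa N+\frac{q}{q-1}$.*

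*Proof.* The cells assigned by advances are pairwise disjoint subsets of $[0,N)$. Their total weight is therefore at most $N$.

The *jump* of a step is the distance by which it moves the pointer. Since the lane is unfinished, all jumps add up to less than $N$. By Lemma 1, a repair moves the pointer either past $E_q$ or into $E_1$. We call it *long* in the first case and *short* in the second.

A long repair of weight $w$ has a jump of at least $qw$. So the long repairs have total weight at most $N/q$.

Now consider a short repair of weight $w$. It leaves the pointer in $E_1$, in front of the marked interval $J:=E_2\cup\dots\cup E_q$ of length $(q-1)w$. The pointer never lies in a marked interval, so it can pass $J$ only in a single later step. We charge the repair to this step. If no such step has occurred yet, we call the repair *pending*.

We claim that short repairs charged to the same step have distinct levels, and so do the pending ones. Indeed, suppose that a short repair is followed by another short repair of the same level before the pointer has passed the interval $J$ of the first. The pointer is then still in the cell $E_1$ of the first repair. The second repair marks this cell and thus moves the pointer past $J$. So the first repair is charged to the second, while the second is pending or charged to a later step. This proves the claim.

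Weights of distinct levels add up to at most $\frac q{q-1}$ times the largest of them. A repair charged to a step with jump $\ell$ has weight at most $\ell/(q-1)$. So the total weight charged to this step is at most $q\ell/(q-1)^2$, and all charged repairs together weigh at most $qN/(q-1)^2$. The pending repairs weigh at most $\frac q{q-1}$. Adding the four contributions proves the lemma. ∎

For $d\ge4$ we have $\kappa\le1+\frac1{16}+\frac{16}{225}<1.14$ and $\frac q{q-1}<1.07$. The cube that finishes a lane has weight at most $1$. Hence, for $d\ge4$, the weight handed to a lane of length $N$ is at most
$$1.14N+1.07\ \text{ while it is unfinished},\qquad 1.14N+2.07\ \text{ in total}.\tag{1}$$

### 4.2 Analysis of CLC

From now on, the weight of a small cube of level $i$ is $q^{-i}$, where the level is the one from Table 1. Thus the bounds (1) are multiplied by $q^{-j}$ when applied to the shell $H_j$.

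**Lemma 3.** *Let $d\ge4$. While CLC is in state $j\ge1$, it has consumed a total weight of at most $\frac43q^{1-j}$. Its entire run consumes a weight of at most $\frac73$.*

*Proof.* We use induction over the states in the order in which they are visited. Consider the cube that causes CLC to enter a state $j\ge0$. It has level at least $j$, so its weight is at most $q^{-j}$. Before its arrival, CLC either had not started or was in a state $j'\ge j+1$, and so it had consumed at most $\frac43q^{-j}$. On entering state $j$, the total is therefore at most $\frac73q^{-j}$. For $j=0$, this is the second statement.

For $j\ge1$, the shell $H_j$ is unfinished as long as the state is $j$. By (1), the total weight is at most
$$\Big(\tfrac73+1.14(q-1)+1.07\Big)q^{-j}\le\tfrac43q\cdot q^{-j},$$
where we use $q\ge16$. ∎

### 4.3 Analysis of Covering by Cubes of Bounded Size

*Proof of Theorem 1.* As long as the unit cube is not covered, both lanes from Section 2.2 are unfinished. A cube of weight $w$ in its lane has volume less than $2^{-d}w$ in the first lane, and less than $(2/3)^dw$ in the second. By Lemma 2, the total volume placed is at most
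$$\kappa\Big(\big(\tfrac32\big)^d+\big(\tfrac43\big)^d\Big)+\frac q{q-1}\Big(2^{-d}+\big(\tfrac23\big)^d\Big).$$
For $d\ge2$, the last summand is at most $\frac43(\frac14+\frac49)=\frac{25}{27}<1$. So the unit cube is covered after finitely many steps.

For the lower bound, a cube of side less than $1/2$ contains at most one point of $\{0,\frac12,1\}^d$. Hence $3^d-1$ such cubes do not suffice, and their total volume can be arbitrarily close to $(3/2)^d-2^{-d}$. Since $\kappa\to1$, the two bounds agree up to a factor $1+o(1)$. ∎

### 4.4 Analysis of Covering the Unit Cube

Let $d\ge4$. Consider a moment at which some point $p\in[0,1]^d$ is still uncovered. Let $V_L,V_M,V_3,V_4$ be the volumes that Procedures 1–4 have placed so far, and let $V$ be their sum. Define
$$n:=\sum_{i:\;p_i\ge1/3}2^{i-1},\qquad n':=\sum_{i:\;p_i\ge1/2}2^{i-1}.$$
Then $p\in R_n\cap O_{n'}$ and $n'\le n$. We bound the progress of each procedure in terms of $n$.

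**Lemma 4.** *We have $V_M\le0.198\,n$ and $V_L\le q-1-n$. Moreover, for every $k$ with $n<k<q$,*
$$V_L\le q-1-n-\big(1-\|p-v_k\|_\infty^d\big).\tag{2}$$

*Proof.* No medium cube has been placed at $v_{n'}$. So there are at most $n'\le n$ medium cubes, each of volume less than $(2/3)^4<0.198$.

No large cube has been placed at $v_n$, so large cubes occupy only vertices $v_k$ with $k>n$. A cube at $v_k$ misses $p$, so its side is less than $\|p-v_k\|_\infty\le1$. Hence $V_L\le\sum_{k=n+1}^{q-1}\|p-v_k\|_\infty^d$, which gives both bounds on $V_L$. ∎

For the cubes of type 3, we need the total length of the first lanes. The following estimate is classical, see Harborth [7]. We include a proof.

**Lemma 5.** *Let $\alpha:=\log_23$. For $1\le m\le q$, the sum $S(m):=\sum_{k<m}N_k$ is at most $m^\alpha$.*

*Proof.* We use induction on $m$, starting from $S(1)=1$. For $m\ge2$, write $m=2^r+t$ with $1\le t\le2^r$, and let $x:=t/2^r$. Then
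$$S(m)=3^r+2S(t)\le3^r(1+2x^\alpha).$$
The function $(1+x)^\alpha-1-2x^\alpha$ vanishes at $0$ and at $1$. It is concave on $[0,1]$, because $1<\alpha<2$ implies $(1+x)^{\alpha-2}<2x^{\alpha-2}$ for $x>0$. It is therefore nonnegative, and $S(m)\le3^r(1+x)^\alpha=m^\alpha$. ∎

**Lemma 6.** *The following bounds hold.*

*(a) If $n\ge1$, then $V_3\le1.14\cdot2^{-d}(n+1)^\alpha+0.13\,n+0.013$.*

*(b) For every $n$, we have $V_4\le0.251(n+1)+0.085$.*

*(c) If $p\in F$, then $V_4\le0.085$.*

*Proof.* (a) The lane $R_n$ is not finished. By Lemma 3 and (1), the weight of type 3 is at most
$$\tfrac73+\sum_{k=1}^n(1.14N_k+2.07)-1\le1.14\,S(n+1)+2.07\,n+0.2,$$
where we use $N_0=1$. Multiply by $2^{-d}\le\frac1{16}$ and apply Lemma 5.

(b) The lane $O_{n'}$ is not finished, so the weight of type 4 is at most
$$\tfrac73+(1.14\cdot3+2.07)+(n'+1)(1.14q+2.07)-1\le(n+1)(1.14q+2.07)+6.83.$$
Multiply by $3^{-d}$. For $d\ge4$, we have $3^{-d}(1.14q+2.07)\le20.31/81<0.251$ and $6.83\cdot3^{-d}<0.085$.

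(c) The lane $F$ is not finished, so the weight of type 4 is at most $\frac73+1.14\cdot3+1.07<6.83$. ∎

We now combine these bounds, distinguishing three cases for the location of $p$.

**Lemma 7.** *Let $\mu:=\|p\|_\infty$. Then $V\le q-1-\min\{0.08,\ \mu/2\}$.*

*Proof.* **Case 1: $n\ge2$.** By Lemmas 4 and 6, we have $V\le q-1+g(n)$, where
$$g(x):=1.14\cdot2^{-d}(x+1)^\alpha-0.421\,x+0.349.$$
The function $g$ is convex, so it suffices to check the endpoints of $[2,q-1]$. Since $3^\alpha<5.71$,
$$g(2)\le\frac{1.14\cdot5.71}{16}-0.493<-0.08.$$
Since $q^\alpha=3^d$ and $1.14\,(3/4)^4<0.361$,
$$g(q-1)=q\Big(1.14\big(\tfrac34\big)^d-0.421\Big)+0.77\le-0.06\cdot16+0.77<-0.08.$$

**Case 2: $n=1$.** Here $p_1\ge\frac13$, and $p_i<\frac13$ for all $i\ge2$. Lemmas 4 and 6 give $V_M\le0.198$ and $V_3\le0.357$.

If $p\in F$, then $V_4\le0.085$ and $V_L\le q-2$. Hence $V\le q-2+0.64$.

Otherwise, $p_i>\frac14$ for some $i\ge2$. Let $v_k$ be a vertex whose $i$-th coordinate is $1$, whose first coordinate is within $\frac12$ of $p_1$, and whose other coordinates are $0$. Then $k\ge2$ and $\|p-v_k\|_\infty\le\frac34$. By (2),
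$$V_L\le q-2-\big(1-(\tfrac34)^4\big)\le q-2-0.68.$$
Together with $V_4\le0.587$, this gives $V\le q-2+0.462$.

**Case 3: $n=0$.** Here $\mu<\frac13$ and $V_M=0$. Let $v_k$ be the $i$-th unit vector, where $p_i=\mu$. Then $k\ge1$ and $\|p-v_k\|_\infty=1-\mu$. The function $1-(1-\mu)^4$ is concave and has the values $0$ and $\frac{65}{81}$ at $\mu=0$ and $\mu=\frac13$. So (2) gives
$$V_L\le q-1-\tfrac{65}{27}\mu\le q-1-2.4\,\mu.$$

If a cube of type 3 has arrived, then CLC for this type is in a state $j\ge1$, because $p\in R_0$. Since $K_j$ is covered, $2^{-j}<3\mu$. By Lemma 3,
$$V_3\le2^{-d}\cdot\tfrac43q^{1-j}=\tfrac43\,2^{-jd}\le\tfrac43\cdot\frac{2^{-j}}8\le\frac\mu2.$$

If $\mu\le\frac14$, the same argument applies to type 4, with $2^{-j}<4\mu$. It gives
$$V_4\le3^{-d}\cdot\tfrac43q^{1-j}=\tfrac43\big(\tfrac23\big)^d2^{-jd}\le\tfrac43\cdot\tfrac{16}{81}\cdot\frac{4\mu}8\le\mu.$$
If $\mu>\frac14$, Lemma 6(b) gives $V_4\le0.336\le1.35\,\mu$.

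In both subcases, $V\le q-1-(2.4-0.5-1.35)\mu\le q-1-\mu/2$. ∎

*Proof of Theorem 2.* Suppose first that the sequence is finite and does not cover the unit cube. The uncovered set is relatively open, so it contains a point $p\ne0$. By Lemma 7, the total volume is less than $q-1$.

Now suppose that the sequence is infinite and that no finite prefix covers the unit cube. Then there are fewer than $q$ large cubes and fewer than $q$ medium cubes, so some cube is small. CLC places the first small cube on $[0,a]^d$ for some $a>0$. From then on, every uncovered point has $\mu>a$. By Lemma 7, all partial sums of the volumes are at most $q-1-\min\{0.08,\,a/2\}$. Again the total volume is less than $q-1$.

Hence a total volume of at least $q-1=2^d-1$ guarantees a covering after finitely many steps. For any $0<V<2^d-1$, take $2^d-1$ congruent cubes of total volume $V$. Their sides are less than $1$, so every axis-parallel placement leaves a vertex of the unit cube uncovered. The bound is therefore optimal. ∎

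## 5 Conclusion

For every $d\ge4$, the online critical volume for covering the unit cube by axis-parallel cubes is exactly $2^d-1$, the same as offline. For cubes of side less than $2/3$, it is $(1+o(1))(3/2)^d$.

The cases $d=2$ and $d=3$ remain open. Our four procedures work independently, so their volumes add up. In these two dimensions, the medium and small cubes alone can then consume more than $2^d-1$. A solution along these lines would need the classes to make use of what the others have already covered.

## References

1. A. Bezdek and K. Bezdek. Eine hinreichende Bedingung für die Überdeckung des Einheitswürfels durch homothetische Exemplare im $n$-dimensionalen euklidischen Raum. *Beiträge Algebra Geom.* 17, 1984.
2. B. Brubach. Improved online square-into-square packing. In *Proc. WAOA*, 47–58, 2014.
3. L. Epstein and R. van Stee. Optimal online algorithms for multidimensional packing problems. *SIAM J. Comput.* 35, 2005.
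4. S. P. Fekete and H. Hoffmann. Online square-into-square packing. *Algorithmica* 77(3):867–901, 2017.
5. S. P. Fekete, S. von Höveling, and C. Scheffer. Online circle packing. arXiv:1905.00612, 2019.
6. H. Groemer. Covering and packing properties of bounded sequences of convex sets. *Mathematika* 29, 1982.
7. H. Harborth. Number of odd binomial coefficients. *Proc. Amer. Math. Soc.* 62, 1977.
8. J. Januszewski. On-line covering of the unit square with squares. *Bull. Polish Acad. Sci. Math.* 57, 2009.
9. J. Januszewski and M. Lassak. On-line covering the unit cube by cubes. *Discrete Comput. Geom.* 12, 1994.
10. J. Januszewski and M. Lassak. On-line packing sequences of cubes in the unit cube. *Geom. Dedicata* 67(3):285–293, 1997.
11. J. Januszewski, M. Lassak, G. Rote, and G. Woeginger. On-line $q$-adic covering by the method of the $n$-th segment and its application to on-line covering by cubes. *Beiträge Algebra Geom.* 37(1), 1996.
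12. W. Kuperberg. On-line covering a cube by a sequence of cubes. *Discrete Comput. Geom.* 12, 1994.
13. M. Lassak. A survey of algorithms for on-line packing and covering by sequences of convex bodies. *Bolyai Soc. Math. Stud.* 6:129–157, 1997.
14. M. Lassak. On-line algorithms for $q$-adic covering of the unit interval and for covering a cube by cubes. *Beiträge Algebra Geom.* 43, 2002.
15. J. W. Moon and L. Moser. Some packing and covering theorems. *Colloq. Math.* 17(1):103–110, 1967.
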